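# Traveling solitons in the fractional parametrically driven nonlinear Schrödinger equation: the exact velocity limit and nonlinear stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop a rigorous theory of moving solitons in the lossless parametrically driven nonlinear Schrödinger equation, for all Lévy indices $1<\alpha\le2$ and drive strengths $0<h<1$. Solitons of the $\psi_-$ type, characterized by a positive Fourier transform, exist precisely below an explicit critical velocity $c$. They form a connected family extending from rest to $c$ and never have an oscillatory instability. Close to $c$ there are exactly two low-action solitons. One is nonlinearly stable, including at parameters where computations found no stable soliton. The other has an exponentially small instability, whose exponent we determine. A stable set of solitons exists at every positive momentum below the largest ground-state momentum. For $\alpha$ equal or close to 2, uniqueness of $\psi_-$ and the momentum-slope stability criterion are proved at all velocities.

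## I. INTRODUCTION

Fractional diffraction originated in fractional quantum mechanics [1] and can be emulated in optical cavities [2]. A parametric drive is a standard means of sustaining cavity solitons. With ordinary diffraction, the driven nonlinear Schrödinger equation (NLSE) has two quiescent solitons, $\psi_\pm$ [3], whose stability has recently been treated rigorously [4,5].

Knowledge of the moving solitons is mainly numerical. For $\alpha=2$, Barashenkov, Zemlyanaya, and Bär [6] followed $\psi_-$ up to the minimum phase velocity of linear waves. They found it stable where the momentum $P$ decreases with the velocity $V$, and derived the threshold condition $dP/dV=0$ by a formal expansion, assuming nondegeneracy. Wang *et al.* [7] introduced the fractional model and tabulated its stability intervals. Proofs for fractional traveling solitons are available without the drive [8–10]. The drive, however, destroys the phase invariance and the conservation of the norm.

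A further difficulty appears near the limiting velocity, where a soliton is a broad wave packet. The phase of its carrier is undetermined at every order of the envelope expansion, although that phase decides the stability. For reversible ordinary differential equations, two symmetric packets are known to persist [11]. The selection of the phase has been studied by formal exponential asymptotics [12] and by numerical evaluation of a Stokes constant [13].

Here we prove existence and stability results for the moving solitons of the driven fractional model. The main tool is positivity in Fourier space, obtained by the rearrangement idea of Refs. [10,14]. We use it to derive *a priori* bounds and a lower bound on the exponentially small phase-locking energy, so that no Stokes constant is needed.

Section II formulates the model. Existence of the $\psi_-$ solitons is established in Section III. Section IV treats velocities near the critical one, and Section V the whole velocity interval. Section VI summarizes the results and their limits.

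## II. THE MODEL

In the frame moving with velocity $V$, the lossless equation of Ref. [7] is

$$i\psi_t-iV\psi_x-\psi-(-\partial_x^2)^{\alpha/2}\psi+2|\psi|^2\psi=h\psi^*. \tag{1}$$

We fix $1<\alpha\le2$ and $0<h<1$, and take $V\ge0$ by reflection. Setting $\psi=i\phi$, $D=-i\partial_x$, and $a(k)=1+|k|^\alpha$ gives

$$i\phi_t=L\phi-2|\phi|^2\phi,\qquad L\phi=[a(D)-VD]\phi-h\phi^*. \tag{2}$$

With $\langle f,g\rangle=\mathrm{Re}\int fg^*dx$, define

$$Q=\langle L\phi,\phi\rangle,\quad U=\int|\phi|^4dx,\quad P=\langle D\phi,\phi\rangle,\quad S=Q-U=E-VP. \tag{3}$$

The energy space $\mathcal X=H^{\alpha/2}(\mathbb R)$ is an algebra, so Eq. (2) is locally well posed in it. The energy $E$ and momentum $P$ are conserved.

A *soliton* is a nonzero stationary solution in $\mathcal X$. It satisfies $Q=2U$, so its action is $S=U$. A soliton, or a set of solitons, is *orbitally stable* if solutions starting sufficiently close to it in $\mathcal X$ remain arbitrarily close to its translates for all time. Fourier transforms are unitary, $\|\cdot\|$ is the $L^2$ norm, and $C$ denotes positive constants independent of $V$.

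### A. The critical velocity

Linear waves have frequency $\Omega(k)=\sqrt{a^2-h^2}$. The phase velocity $\Omega/k$ diverges as $k\to0$ and $k\to\infty$. It is stationary where $y=k^\alpha$ solves $\alpha y(1+y)=(1+y)^2-h^2$. The only positive root is

$$y=k_c^\alpha=\frac{2-\alpha+R}{2(\alpha-1)},\qquad R=\sqrt{\alpha^2-4(\alpha-1)h^2}. \tag{4}$$

The minimum phase velocity and the corresponding dispersion coefficient are

$$c=\frac{\sqrt{\alpha y(1+y)}}{y^{1/\alpha}},\qquad \Omega''(k_c)=\frac{cR}{k_c(1+y)}>0. \tag{5}$$

For $\alpha=2$ this reduces to $c^2=2+2\sqrt{1-h^2}$ [6]. For $V<c$ we put

$$\varepsilon^2=\frac{2k_c(c-V)}{\Omega''(k_c)},\qquad K=\frac{k_c}{\varepsilon}=\sqrt{\frac{cR}{2(1+y)(c-V)}}. \tag{6}$$

The form $Q$ couples wavenumbers $k$ and $-k$. Let $p=\cos\beta$ and $q=\sin\beta$, where $\tan2\beta=h/(Vk)$ and $0<\beta\le\pi/4$. Then

$$Q=\int_0^\infty(\mu_-|\phi_1|^2+\mu_+|\phi_2|^2)\,dk,\qquad \mu_\pm=a\pm\sqrt{h^2+V^2k^2}, \tag{7}$$

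$$\phi_1=p\hat\phi(k)+q\hat\phi(-k)^*,\qquad \phi_2=-q\hat\phi(k)+p\hat\phi(-k)^*. \tag{8}$$

Since $\mu_-\mu_+=\Omega^2-V^2k^2$, Eq. (5) yields, for $k\ge0$ and $V<c$,

$$\mu_-\ge C^{-1}\left[\varepsilon^2+\min(|k-k_c|^2,|k-k_c|^\alpha)\right], \tag{9}$$

and, as $(k,V)\to(k_c,c)$,

$$\mu_-=b\,[\varepsilon^2+(k-k_c)^2]\,[1+o(1)],\qquad b=\frac{c^2R}{2(1+y)^2}. \tag{10}$$

In particular, $C^{-1}\varepsilon^2\|\phi\|_{\mathcal X}^2\le Q\le C\|\phi\|_{\mathcal X}^2$. The values of $p,q$ at $(k_c,c)$ are denoted by $p_c>q_c$.

### B. Small perturbations

Perturbations of a soliton obey $i\eta_t=H\eta$, where

$$H\eta=L\eta-4|\phi|^2\eta-2\phi^2\eta^*. \tag{11}$$

Suppose that $\hat\phi$ is real or purely imaginary, and let $\mathcal A$ be the real space of functions with the same property. Then $H$ preserves the orthogonal spaces $\mathcal A$ and $i\mathcal A$. Write $\eta=u+iv$ with $u,v\in\mathcal A$, and define $H_1=H$ and $H_2=-iHi$ on $\mathcal A$. The eigenvalue problem for the growth rate $\delta$ becomes

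$$\delta u=H_2v,\qquad \delta v=-H_1u. \tag{12}$$

Translation invariance gives $H_2D\phi=0$.

## III. TRAVELING SOLITONS OF THE $\psi_-$ TYPE

We call a soliton *of the $\psi_-$ type* if $\hat\phi\ge0$. Theorems 1(d) and 3(a) show that this agrees with the definition by continuation from rest used in Refs. [6,7].

With $N=2|\phi|^2\phi$, the stationary equation reads

$$(a-Vk)\hat\phi(k)=h\hat\phi(-k)^*+\hat N(k), \tag{13}$$

and hence

$$(\Omega^2-V^2k^2)\hat\phi(k)=(a+Vk)\hat N(k)+h\hat N(-k)^*. \tag{14}$$

Here $\hat N$ is continuous, and $\pi\hat N$ is the convolution of $\hat\phi(k)$, $\hat\phi(k)$, and $\hat\phi(-k)^*$. Likewise,

$$U=\frac1{2\pi}\iiint W\,dk\,dk'dt,\qquad W=\hat\phi(k+t)\hat\phi(k)^*\hat\phi(k'+t)^*\hat\phi(k'). \tag{15}$$

For $V<c$, define $d(V)>0$ by

$$2\sqrt{d(V)}=\inf_{\phi\ne0}Q/\sqrt U. \tag{16}$$

Every soliton has $S\ge d(V)$. Those with $S=d(V)$ are called *ground states*.

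**Theorem 1.**

(a) *Solitons of the $\psi_-$ type exist if and only if $V<c$. For each such $V$ ground states exist, and they are all of this type up to sign and translation.*

(b) *For every $\psi_-$ soliton, $H_2\ge0$, with kernel spanned by $D\phi$. Every eigenvalue $\delta$ is real or purely imaginary.*

(c) *Every $\psi_-$ soliton satisfies, for all $\ell\ge1$,*

$$U\le C\varepsilon^3,\qquad \int_{|\varepsilon x|>\ell}|\phi|^4dx\le CU/\ell. \tag{17}$$

(d) *A soliton with real $\hat\phi$ that is sufficiently close to a $\psi_-$ soliton, in profile and velocity, is also of the $\psi_-$ type.*

### A. Existence

First, $\hat\phi\ge0$ implies strict positivity. The set $O=\{\hat N>0\}$ is open and nonempty. By Eq. (13), $\hat\phi>0$ almost everywhere on it, so $O+O-O\subset O$. As $O-O$ contains a neighborhood of zero, $O=\mathbb R$.

If $V\ge c$, the factor $\Omega^2-V^2k^2$ vanishes at some $k_0>0$, where the right-hand side of Eq. (14) is positive. Then $\hat\phi\ge\mathrm{const}/|k-k_0|$ near $k_0$, contradicting $\hat\phi\in L^2$. If $V<c$, Eq. (14) shows that $\hat\phi$ is continuous and positive, and that $\phi$ belongs to all Sobolev spaces.

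For $V<c$, take a minimizing sequence for Eq. (16) with $U=1$. It is bounded in $\mathcal X$, and its supremum norms stay away from zero. After translations, a subsequence has a weak limit with $U=u_0\in(0,1]$. The form $Q$ splits additively between the limit and the remainder, and so does $U$ by the Brezis–Lieb lemma [15]. Thus $1\ge\sqrt{u_0}+\sqrt{1-u_0}$, which forces $u_0=1$ and strong convergence. A multiple of the limit is a ground state.

Replacing $\hat\phi$ by $|\hat\phi|$ cannot increase $Q$ or decrease $U$. For a ground state it therefore produces another ground state and leaves both quantities unchanged. Hence $\hat\phi=|\hat\phi|e^{iw}$, with $|\hat\phi|>0$ and $w$ continuous. Equality for $U$ requires

$$\Delta w\equiv w(k+t)-w(k)-w(k'+t)+w(k')=0,$$

so $w$ is affine. Equality for $Q$ requires $w(0)\in\pi\mathbb Z$. This proves (a).

### B. Absence of oscillatory instability

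For bounded real $w$, differentiate $S$ twice along the path $\hat\phi e^{isw}$ at $s=0$. With $\hat\eta=iw\hat\phi$, this gives, with equality,

$$2\langle H\eta,\eta\rangle\ge h\int\hat\phi(k)\hat\phi(-k)[w(k)+w(-k)]^2dk+\frac1{2\pi}\iiint W(\Delta w)^2dk\,dk'dt. \tag{18}$$

Truncation of $w$ and Fatou's lemma extend the inequality to all $\eta\in i\mathcal A\cap\mathcal X$. The right-hand side vanishes only if $w$ is affine and odd, that is, $\eta\propto\phi'$. This proves the claim about $H_2$.

Let $(u,v)$ be a complexified eigenvector of Eq. (12) with $\delta\ne0$. Then $(H_2v,v)>0$, since otherwise $u=v=0$. In the Hermitian product,

$$(H_2v,v)=\delta\,(u,v),\qquad (H_2v,v)(H_1u,u)=-\delta^2|(u,v)|^2.$$

Hence $\delta^2$ is real, which completes (b).

### C. Localization and continuation

For every $\chi\in\mathcal X$,

$$Q(\chi)-2\int|\phi|^2|\chi|^2dx\ge0. \tag{19}$$

To see this, write the drive and potential terms in Fourier space, where their kernels are nonnegative. Apply

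$$2|\hat\chi(k)\hat\chi(l)|\le|\hat\chi(k)|^2\frac{\hat\phi(l)}{\hat\phi(k)}+|\hat\chi(l)|^2\frac{\hat\phi(k)}{\hat\phi(l)},$$

and then use Eq. (13).

The function $\phi\sin tx$ lies in $i\mathcal A$. By (b), the left-hand side of Eq. (19) at this function is at least $4\int|\phi|^4\sin^2tx\,dx$. Adding Eq. (19) for $\chi=\phi\cos tx$, and using $Q=2U$, we obtain

$$8\int|\phi|^4\sin^2tx\,dx\le\int[a(k+t)+a(k-t)-2a(k)]\,\hat\phi^2\,dk. \tag{20}$$

The bracket is at most $C|t|^\alpha$ everywhere, and at most $Ct^2$ for $|k|\ge k_c/2$. By Eq. (9), the right-hand side is at most $C(t^2\varepsilon^{-2}+|t|^\alpha)U$. The average of $\sin^2tx$ over $0<t<\varepsilon/\ell$ is at least $1/4$ when $|\varepsilon x|>\ell$. Averaging therefore proves the second bound in Eq. (17).

Next take $\chi=\rho(\varepsilon x-X_0)(p_ce^{ik_cx}+q_ce^{-ik_cx})$. Here $\rho$ is a fixed real Schwartz function with a narrow spectrum, and $\rho\ge1$ on $[-1,1]$. The symbol of $Q$ on the vector $(p_c,q_c)$ is $O(\varepsilon^2+(k-k_c)^2)$, so $Q(\chi)\le C\varepsilon$. Since $|\chi|\ge(p_c-q_c)|\rho|$, Eq. (19) gives

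$$\int_{|\varepsilon x-X_0|\le1}|\phi|^2dx\le C\varepsilon\quad\text{for all }X_0. \tag{21}$$

Together with the bound just proved, this implies $U\le C\varepsilon\|\phi\|_\infty^2$.

Split $\hat\phi$ by a smooth cutoff, on the scale $\Lambda\varepsilon$, that equals one for $||k|-k_c|\le\Lambda\varepsilon$. Estimate the inner part by Eq. (21), and the outer part by the Cauchy–Schwarz inequality and Eq. (9). The result is

$$\|\phi\|_\infty^2\le C_\Lambda\varepsilon^2+C\Lambda^{1-\alpha}U/\varepsilon.$$

A large fixed $\Lambda$ yields $U\le C\varepsilon^3$, proving (c).

For (d), let solitons with real $\hat\phi_n$ converge to a $\psi_-$ soliton, and let $m_n$ be the integral of the negative part of $\hat\phi_n$. The convolution formula gives $\hat N_n\ge-\mathrm{const}\cdot m_n$. By Eq. (14),

$$m_n\le\mathrm{const}\cdot m_n\int_{\hat\phi_n<0}\frac{dk}{a(k)}.$$

The integral tends to zero, because the limiting spectrum is strictly positive. Thus $m_n=0$ for large $n$. ∎

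Equation (5) gives $c\approx1.569$ at $(\alpha,h)=(1.2,0.1)$ and $c\approx1.799$ at $(1.4,0.5)$. The corresponding upper endpoints in Table III of Ref. [7] are 1.56 and 1.79.

Moreover, $\partial c/\partial\alpha$ has the sign of $\ln k_c$, and $k_c=1$ exactly at $\alpha=2-h^2/2$. At that index $c$ attains its maximum, $\sqrt{4-h^2}$. The shrinking of the existence interval with decreasing $\alpha$, reported in Ref. [7], therefore starts only below it. Part (b) also excludes the oscillatory linear instability attributed to $\psi_-$ in that work.

## IV. SOLITONS NEAR THE CRITICAL VELOCITY

Set $\kappa=(1+2p_c^2q_c^2)/b^2$. All limits in this section refer to $V\to c$.

**Theorem 2.** *There is $V_0<c$ such that the following holds for $V_0\le V<c$.*

(a) *Up to sign and translation, exactly two solitons have $S\le\frac32d(V)$. Uniformly in $x$, they are*

$$\phi=\frac{\varepsilon\,\mathrm{sech}(\varepsilon x)}{\sqrt{b\kappa}}\left[p_ce^{i(k_cx+\theta)}+q_ce^{-i(k_cx+\theta)}\right]+o(\varepsilon),\qquad\theta=0,\ \frac\pi2. \tag{22}$$

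(b) *The soliton with $\theta=0$ is the only $\psi_-$ soliton of any action, and it is orbitally stable.*

(c) *The soliton with $\theta=\pi/2$, which has the symmetry $\psi(-x)=\psi^*(x)$ of $\psi_+$, has a real unstable eigenvalue*

$$\delta=\exp\left[-\left(\frac\pi2+o(1)\right)\sqrt{\frac{cR}{2(1+y)(c-V)}}\right]. \tag{23}$$

### A. The envelope limit

Let $z=(f,g)$ belong to $L^2(\mathbb R;\mathbb C^2)$, regarded as a real Hilbert space of functions of $X=\varepsilon x$. Define $\phi[z]$ through Eq. (8) by

$$\phi_1=\varepsilon\mu_-^{-1/2}\hat f(\xi),\qquad\phi_2=\varepsilon\mu_+^{-1/2}\hat g(\xi),\qquad k=k_c+\varepsilon\xi>0. \tag{24}$$

Put $s_\varepsilon(z)=\|z\|^2-\varepsilon^{-3}U(\phi[z])$. This equals $\varepsilon^{-3}S(\phi[z])$ plus the squared norm of the unused part of $\hat z$, at $\xi<-K$. Nonzero critical points of $s_\varepsilon$ thus correspond one-to-one to solitons.

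Extend the multipliers in Eq. (24) by zero to $\xi<-K$. By Eqs. (9) and (10), they converge in $L^2\cap L^\infty$ to $[b(1+\xi^2)]^{-1/2}$ and $0$, respectively. With $A=(1-\partial_X^2)^{-1/2}f$, it follows that

$$\varepsilon^{-1}\phi[z]=b^{-1/2}\left(p_cAe^{iKX}+q_cA^*e^{-iKX}\right)+o(\|z\|) \tag{25}$$

in $L^2(dX)\cap L^\infty$, uniformly in $z$. Integration by parts bounds the oscillating quartic terms by $C\|A\|_{H^1}^4/K$. Therefore $s_\varepsilon$ converges, uniformly on bounded sets, to

$$s_0=\int\left(|A_X|^2+|A|^2-\kappa|A|^4+|g|^2\right)dX. \tag{26}$$

These functionals are polynomials, so their derivatives and their extensions to the complexified space converge in the same sense. Similarly, $P/\varepsilon$ converges to a positive multiple of $\|A\|^2$.

The nonzero critical points $Z(\theta,\sigma)$ of $s_0$ have $g=0$ and $A=\kappa^{-1/2}e^{i\theta}\mathrm{sech}(X-\sigma)$. At $Z(0,0)$, the Hessian acts on the real and imaginary parts of $A$ through

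$$\mathcal L_+=-\partial_X^2+1-6\,\mathrm{sech}^2X,\qquad\mathcal L_-=-\partial_X^2+1-2\,\mathrm{sech}^2X.$$

We use the following known facts [16]. The kernels are spanned by $\mathrm{sech}'$ and $\mathrm{sech}$, respectively, and $\mathcal L_-\ge0$. The operator $\mathcal L_+$ has one negative eigenvalue, with an even eigenfunction, and is coercive on $\{\mathrm{sech},\mathrm{sech}'\}^\perp$.

The sharp inequality $2\kappa\int|A|^4dX\le\|A\|_{H^1}^4/\|Z\|^2$ gives $2d(V)/\varepsilon^3\to\|Z\|^2$. Solitons with $S\le\frac32d$ approach the manifold $\{Z\}$. Indeed, along any sequence of them $s_0'(z)\to0$, so $g\to0$ and $\|A\|_\infty$ stays away from zero. After translations, a subsequence converges weakly to some $Z$. By the Brezis–Lieb lemma, the remainder $A_r$ satisfies

$$\|A_r\|_{H^1}^2=2\kappa\int|A_r|^4dX+o(1),\qquad\|A_r\|_{H^1}^2\le\tfrac12\|Z\|^2+o(1).$$

The sharp inequality then forces $A_r\to0$.

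All $\psi_-$ solitons approach the manifold too. By Eq. (17), their $z$ are bounded and their envelopes converge in $L^4$ along subsequences. The relation $s_0'(z)\to0$ upgrades this to strong convergence of $z$. Since $\hat f\ge0$, the limit is $Z(0,0)$.

### B. Upper bound on the phase locking

We apply the Lyapunov–Schmidt reduction, seeking $z=Z(\theta,\sigma)+\zeta$ with

$$s_\varepsilon'(z)=\lambda_1Z_\theta+\lambda_2Z_\sigma,\qquad\langle\zeta,Z_\theta\rangle=\langle\zeta,Z_\sigma\rangle=0. \tag{27}$$

The implicit function theorem gives a unique small $\zeta$, which is $o(1)$ together with its parameter derivatives. Solitons near the manifold correspond to critical points of the reduced function $s_\varepsilon(z(\theta,\sigma))$.

The functional has the exact symmetries $z\to e^{-iKX_0}z(X-X_0)$, $z\to-z$, and $z\to z^*(-X)$. The reduced function is therefore an even, $\pi$-periodic function $r(\vartheta)$ of $\vartheta=\theta+K\sigma$.

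A $\psi_-$ soliton is fixed by the last symmetry, so its coordinates are exactly $(0,0)$. This proves its uniqueness. The transform of $z(\pi/2,0)$ is purely imaginary, by the last two symmetries combined.

Now fix $\tau<\pi/2$, set $\theta=0$, and let $\sigma$ be complex with $|\mathrm{Im}\,\sigma|\le\tau$. In the complexified space, with the pairing extended bilinearly, $Z$ is bounded and holomorphic in $\sigma$.

The kernel of $s_0''(Z)$ is still spanned by $Z_\theta$ and $Z_\sigma$. Indeed, constancy of the Wronskian allows only one independent $H^1$ zero mode for each complex translate of $\mathcal L_\pm$. The Gram matrix of $Z_\theta,Z_\sigma$ is independent of $\sigma$ and invertible.

Hence the linearization of Eq. (27) at $\varepsilon=0$ is injective. Being Fredholm of index zero, it is invertible. Its inverse is bounded in the strip, by continuity and real translation invariance. Thus $r(K\sigma)$ is holomorphic in the strip and bounded uniformly for small $\varepsilon$. Shifting the contour in its Fourier coefficients gives

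$$r(\vartheta)=\sum_{n\ge0}r_n\cos2n\vartheta,\qquad|r_n|\le C_\tau e^{-2n\tau K}. \tag{28}$$

No analyticity of $|k|^\alpha$ has been used.

### C. Lower bound on the phase locking

For the $\psi_-$ soliton, let $F(\xi)=\hat\phi(k_c+\varepsilon\xi)>0$. It converges in $L^2_{\rm loc}$ to a positive multiple of $\mathrm{sech}(\pi\xi/2)$. All contributions to the right-hand side of Eq. (14) are positive. Keeping only a part of them gives, for $|\xi|\le2K$,

$$F(\xi)\ge\frac{1}{C(1+\xi^2)}\iint_{|u|,|u'|\le1/2}F(\tfrac\xi2+u)\,F(\tfrac\xi2-u+u')\,F(u')\,du\,du'. \tag{29}$$

Define $M(\ell)=-\ln\min_{|\xi|\le\ell+2}F$. For any fixed $\Lambda\ge2$ and small $\varepsilon$, the limit of $F$ and Eq. (29) give

$$M(\ell)\le\pi\ell/2+C\ln\ell\qquad(2\le\ell\le2\Lambda),$$

with $C$ independent of $\Lambda$. Equation (29) also gives

$$M(2\ell)\le2M(\ell)+C\ln\ell\qquad(2\le\ell\le K/2).$$

Iterating from $\ell=2^{-j}K\in[\Lambda,2\Lambda]$, we find $M(K)/K\le\pi/2+C\Lambda^{-1}\ln\Lambda$. Since $\Lambda$ is arbitrary,

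$$M(K)\le[\pi/2+o(1)]K. \tag{30}$$

Apply Eq. (18) to $\eta=\phi[z_\sigma(0,0)]$, writing $\hat\eta=iw(\xi)F(\xi)$. On $[-3,3]$, $F$ is bounded below and $w\to-\xi$ in $L^2$. Put $J^2=K^2r''(0)$, so that $J^2\ge2\varepsilon^{-3}\langle H\eta,\eta\rangle$. In the variable $\xi$, the two integrals in Eq. (18), with coefficients $h\varepsilon^{-2}$ and $1/2\pi$, are each at most $J^2$.

Let $\bar w(\xi)$ be the mean of $w$ over the unit interval centered at $\xi$. The point $\xi=-K$ corresponds to $k=0$, so the first integral yields

$$|\bar w(-K)|\le Ce^{M(K)}J.$$

For the second integral, set $n=\lceil K\rceil$ and $l=K/n$. Average $\Delta w$ over $\xi=-jl+u$ and $t=l+u'-u$, with $u,u',\xi'\in[-\frac12,\frac12]$. For $1\le j\le n$, the weight there is at least $C^{-1}e^{-2M(K)}$. The Cauchy–Schwarz inequality gives

$$|\bar w(l-jl)-\bar w(-jl)-\lambda|\le Ce^{M(K)}J.$$

Here $\lambda=-l+o(1)$ is the average of $w(\xi'+t)-w(\xi')$, which does not depend on $j$. Summing over $j$ and using $\bar w(0)=o(1)$, we get $K\le CKe^{M(K)}J$. By Eq. (30), $r''(0)\ge e^{-[\pi+o(1)]K}$.

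For $\tau>\pi/4$, the harmonics with $n\ge2$ in Eq. (28) are negligible compared with this bound. Since $\tau$ may be arbitrarily close to $\pi/2$, we conclude that

$$r_1=-e^{-[\pi+o(1)]K},\qquad r''(\pi/2)=4r_1[1+o(1)]. \tag{31}$$

The inequality $|\sin2n\vartheta|\le n|\sin2\vartheta|$ then gives $r'(\vartheta)=-2r_1\sin2\vartheta\,[1+o(1)]$, uniformly in $\vartheta$. The only critical points modulo $\pi$ are $0$ and $\pi/2$. Together with Eq. (25), this proves (a).

### D. Stability

For either soliton, remove the factor $e^{i\theta}$ from the envelope. Then $\mathcal A$ corresponds to envelopes with an even real part and an odd imaginary part. The limiting Hessian on this space is invertible and has one negative direction, so the same holds for $H_1$.

The condition $\langle u,D\phi\rangle=0$ converges to orthogonality to $\mathrm{sech}$. Consequently,

$$\langle H_1u,u\rangle\ge C^{-1}Q(u)\quad\text{on }Y=\{u\in\mathcal A:\langle u,D\phi\rangle=0\}. \tag{32}$$

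For $\psi_-$, the operator $H_2$ is also coercive on $Y$, by Theorem 1(b) and the positivity of its essential spectrum. Thus $H$ is coercive on $\{D\phi,\phi'\}^\perp$, which implies orbital stability [17]. This proves (b).

For $\theta=\pi/2$, the tangent vectors $z_\theta,z_\sigma$ lie in the sector corresponding to $i\mathcal A$. On their span, the Hessian is $r''(\pi/2)(d\theta+Kd\sigma)^2$. Differentiating Eq. (27) shows that they are Hessian-orthogonal to $\{Z_\theta,Z_\sigma\}^\perp$. Within this sector, the Hessian is uniformly positive on that complement. Powers of $\varepsilon$ do not affect the exponent in Eq. (31), so

$$\inf_{v\neq0}\frac{\langle H_2v,v\rangle}{\|v\|_{\mathcal X}^2}=-\nu,\qquad\nu=e^{-[\pi+o(1)]K}. \tag{33}$$

Let $B$ be the compression of $H_1$ to $Y$. By Eq. (32), $0<B^{-1}\le C\varepsilon^{-2}$. The self-adjoint operator $H_2+\delta^2B^{-1}$ on $Y$ therefore has negative spectrum when $\delta^2<C^{-1}\varepsilon^2\nu$.

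On the other hand, $\langle H_2v,v\rangle<0$ implies $Q(iv)\le C\varepsilon^2\|v\|^2$, and so $\|v\|_{\mathcal X}\le C\|v\|$. For such $v\in Y$,

$$\langle B^{-1}v,v\rangle\ge\|v\|^4/\langle Bv,v\rangle\ge C^{-1}\|v\|_{\mathcal X}^2.$$

The operator is thus nonnegative when $\delta^2>C\nu$. Its essential spectrum stays above $\min\mu_->0$. By continuity, it has a zero mode $v$ at some $\delta>0$ with $C^{-1}\varepsilon^2\nu\le\delta^2\le C\nu$.

Setting $u=-\delta B^{-1}v$ and adding a suitable multiple of $D\phi$ to $v$ solves Eq. (12). This proves Eq. (23). ∎

Table III of Ref. [7] lists no stable $\psi_-$ solitons for $h=0.8$ with $\alpha=1.8,1.6$, or for $h=0.9$ with $\alpha=1.8,1.6,1.4$. Theorem 2 provides an interval of stable velocities in all five cases.

## V. SOLITONS IN THE WHOLE VELOCITY INTERVAL

Let $P_{\max}$ be the supremum of the momenta of ground states over $0\le V<c$.

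**Theorem 3.**

(a) *A connected family of $\psi_-$ solitons joins the quiescent soliton to the stable solitons of Theorem 2.*

(b) *For every $P_0\in(0,P_{\max})$, there is a nonempty orbitally stable set of ground states with momentum $P_0$.*

### A. The global family

By Eq. (17), the $\psi_-$ solitons with $0\le V\le V_0$ form a precompact set in $L^4$. The equation $\phi=L^{-1}N$ and the bound $U\ge d(V)$ make this set compact in $\mathcal X\times[0,V_0]$. By Theorem 1(d), it is isolated from the other solutions with real $\hat\phi$.

On functions with real $\hat\phi$, the map $\phi\mapsto\phi-L^{-1}N$ is Fredholm of index zero, hence proper near this compact set. At $V_0$ the set contains one solution, which is nondegenerate, so the degree modulo 2 [18] equals one. If its component did not reach $V=0$, it could be enclosed in an isolating neighborhood that avoids $V=0$. This would contradict the homotopy invariance of the degree.

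At $V=0$, Eq. (19) states that $a(D)-h-2|\phi|^2\ge0$. The equation $[a(D)+h-2|\phi|^2]\,\mathrm{Im}\,\phi=0$ then makes $\phi$ real. As the lowest eigenfunction of the first operator, $\phi$ is positive.

Positive solutions of $(|D|^\alpha+1-h)\phi=2\phi^3$ in $\mathcal X$ are unique up to translation. This is elementary for $\alpha=2$. For $1<\alpha<2$ it is proved in Ref. [19], which extends the ground-state theorem of Ref. [20]. The endpoint is therefore the quiescent $\psi_-$ soliton, proving (a).

### B. Stability at a prescribed momentum

We adapt the potential-well argument of Ref. [21]. By Eq. (16), $\sqrt d$ is even and concave in $V$, so $d$ is continuous and nonincreasing on $[0,c)$. Using a ground state $\phi$ at velocity $V$ as a trial function gives

$$d(V')\le d(V)-(V'-V)P(\phi)+O\big((V'-V)^2\big). \tag{34}$$

Set $G(V)=d(V)+P_0V$, with $d(c)=0$. Choose $V_1$ at which some ground state has $P>P_0$. By Eq. (34), $G<G(V_1)$ just to the right of $V_1$. Also $G<G(c)$ just to the left of $c$, since $d=O((c-V)^{3/2})$. All minimizers of $G$ on $[V_1,c]$ therefore lie in some interval $(V_1,V_2)$ with $V_2<c$.

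Let $\Sigma$ consist of the ground states at the minimizing velocities. Equation (34), used on both sides of a minimizer, shows that they have $P=P_0$ and $E=G_{\min}$.

By Eq. (16), for any $\chi\in\mathcal X$,

$$U(\chi)=d(V)\quad\Longrightarrow\quad E(\chi)\ge d(V)+VP(\chi). \tag{35}$$

A solution with $(E,P)$ near $(G_{\min},P_0)$ thus cannot cross the levels $U=d(V_1)$ and $U=d(V_2)$. Solutions starting near $\Sigma$ remain between these levels. They are bounded in $\mathcal X$ and exist globally.

Take any sequence $\chi_n$ between the levels with $(E,P)\to(G_{\min},P_0)$, and write $U(\chi_n)=d(V_n')$ with $V_n'\in[V_1,V_2]$. By Eq. (35), a subsequence of $V_n'$ tends to a minimizer of $G$, and $\chi_n$ is minimizing for Eq. (16) at that velocity. By Section III A, a further subsequence converges, modulo translations, to a point of $\Sigma$. Applying this to solutions that supposedly leave a neighborhood of $\Sigma$ proves (b). ∎

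### C. Ordinary and weakly fractional diffraction

**Theorem 4.** *For each $h\in(0,1)$ there is $\alpha_0<2$ such that, for $\alpha_0<\alpha\le2$, the $\psi_-$ soliton is unique at every $V\in[0,c)$ and depends analytically on $V$. It is orbitally stable where $dP/dV<0$ and orbitally unstable where $dP/dV>0$.*

We first show that $H_1$ has exactly one negative eigenvalue and no kernel. It has a negative direction, because $\langle H_1\phi,\phi\rangle=-4U$.

Let $\alpha=2$, and suppose that the nonpositive spectral subspace of $H_1$ has dimension at least two. Functions in $\mathcal A$ are real at $x=0$, so this subspace contains $\eta\ne0$ with $\eta(0)=0$. Then $\mathrm{sgn}(x)\eta$ belongs to $i\mathcal A\cap H^1$. Since $H$ is local, its quadratic form takes the same value on both functions.

By Theorem 1(b), that value is zero. Thus $H\eta=0$ and $\mathrm{sgn}(x)\eta=\lambda\phi'$ for some real $\lambda$. The solution $\eta-\lambda\phi'$ of the linear differential equation vanishes for $x>0$, and hence everywhere. But $\eta\in\mathcal A$ and $\phi'\in i\mathcal A$, so $\eta=0$, a contradiction.

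The property persists for $\alpha$ near 2. The symbol bounds (9) and (10), and with them the estimates above, are uniform for $\alpha\in[3/2,2]$. Section IV D thus excludes counterexamples in a fixed neighborhood of the critical velocity.

Any remaining sequence of counterexamples with $\alpha_n\to2$ has, by Eq. (17), a subsequence converging in $L^4$ to a $\psi_-$ soliton with $\alpha=2$. The operators $L^{-1/2}$ converge as maps from $L^2$ to $L^4$, so $L^{-1/2}H_1L^{-1/2}$ converges in norm. Invertibility and the number of negative eigenvalues are stable under such convergence, which is a contradiction.

The analytic implicit function theorem, Theorem 1(d), and compactness now show that the number of $\psi_-$ solitons is independent of $V$. It equals one near $c$, and hence everywhere.

The full operator $H$ has one simple negative eigenvalue, a kernel spanned by $\phi'$, and otherwise positive spectrum separated from zero. Under these conditions, the theorem of Grillakis, Shatah, and Strauss [17] gives orbital stability for $d''>0$ and instability for $d''<0$. Since $d'=-P$, the proof is complete. ∎

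## VI. CONCLUSION

For all $1<\alpha\le2$ and $0<h<1$, the $\psi_-$ family of the lossless driven fractional NLSE extends from rest exactly to the velocity (5). Its fastest members are always nonlinearly stable. Their partners with the carrier shifted by $\pi/2$ are unstable, at the exponentially small rate (23). Stable sets exist at every momentum in $(0,P_{\max})$. For $\alpha$ equal or close to 2, the slope criterion proposed in Ref. [6] holds for $\psi_-$ at the nonlinear level, without a nondegeneracy assumption.

The thresholds $V_0$ and $\alpha_0$ are not explicit. We have not proved uniqueness at intermediate velocities for every $\alpha$, or that $P(V)$ has a single maximum. Embedded solitons outside the $\psi_-$ class at $V\ge c$ are not excluded, and the damped model is not treated.
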